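\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\upperdens}{\mathrm{d}^*}

\title{Polynomial recurrence along iterated differences for a single transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for distinct non-constant integer polynomials, the return times in the polynomial Szemer\'edi theorem in $\Z$ always form an almost $\Delta_M^*$ set if and only if the polynomials are odd, linearly independent and of degree at most $2M-1$. This was known, by work of Bergelson and Zelada, for families of at most three polynomials.
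\end{abstract}

\maketitle

\section{Introduction}

Let $p_1,\dots,p_\ell \in \Z[x_1,\dots,x_d]$ be distinct non-constant polynomials and let $E \subset \Z$ have positive upper Banach density.
We will determine exactly when the set
\begin{equation}
\label{eqn:returns}
\{ n \in \Z^d : E \cap (E - p_1(n)) \cap \cdots \cap (E - p_\ell(n)) \ne \emptyset \}
\end{equation}
must, after being enlarged by a set of zero density, meet every set of iterated differences of a given order.
Bergelson and Zelada \cite{BZ26} did this for $\ell \le 3$, and the general case has remained open.
We follow their terminology.

\begin{definition}
Put $\partial(n_1,n_2) = n_2 - n_1$ for $n_1,n_2 \in \Z^d$ and, for $M > 1$, put
\begin{equation*}
\partial(n_1,\dots,n_{2^M}) = \partial(n_{2^{M-1}+1},\dots,n_{2^M}) - \partial(n_1,\dots,n_{2^{M-1}}).
\end{equation*}
A \define{$\Delta_M$ set} is a set of the form
\begin{equation*}
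\{ \partial(n_{k_1},\dots,n_{k_{2^M}}) : k_1 < \cdots < k_{2^M} \}
\end{equation*}
where $k \mapsto n_k$ is an unbounded sequence in $\Z^d$.
The \define{upper Banach density} $\upperdens(F)$ of $F \subset \Z^d$ is the upper limit of $|F \cap B|/|B|$ over boxes $B$ all of whose side lengths tend to infinity.
A set $R \subset \Z^d$ is \define{$\Delta_M^*$} if it meets every $\Delta_M$ set, and \define{almost $\Delta_M^*$} if $R \cup F$ is $\Delta_M^*$ for some $F$ with $\upperdens(F) = 0$.
\end{definition}

When the $p_i$ vanish at zero the set \eqref{eqn:returns} is infinite by the polynomial Szemer\'edi theorem \cite{BL96}, and it meets every IP set by \cite{BM00}.
Linear relations among the $p_i$ play no role in either statement.
Iterated differences, whose connection with odd polynomials was found in \cite{BZ21}, are more discriminating.

A polynomial $p$ is \define{odd} if $p(-x) = -p(x)$.
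Linear independence always refers to $\Q$.
A \define{coloring} of $\Z$ is a map $\chi$ from $\Z$ to a finite set, and its set of \define{return times} is
\begin{equation*}
R(\chi) = \{ n \in \Z^d : \chi(m) = \chi(m + p_1(n)) = \cdots = \chi(m + p_\ell(n)) \text{ for some } m \in \Z \}.
\end{equation*}
We prove the following characterization.

\begin{theorem}
\label{thm:main}
Let $d,\ell,M \in \N$ and let $p_1,\dots,p_\ell \in \Z[x_1,\dots,x_d]$ be distinct and non-constant.
The following are equivalent.
\begin{enumerate}
\item[(i)] The polynomials $p_1,\dots,p_\ell$ are odd, linearly independent and of degree at most $2M-1$.
\item[(ii)] For every invertible measure preserving transformation $T$ of a probability space $(X,\mathcal{B},\mu)$ and every $A \in \mathcal{B}$ with $\mu(A) > 0$, the set
\begin{equation*}
\{ n \in \Z^d : \mu(A \cap T^{-p_1(n)}A \cap \cdots \cap T^{-p_\ell(n)}A) > 0 \}
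\end{equation*}
is almost $\Delta_M^*$.
\item[(iii)] For every $E \subset \Z$ with $\upperdens(E) > 0$ the set \eqref{eqn:returns} is almost $\Delta_M^*$.
\item[(iv)] For every coloring $\chi$ of $\Z$ the set $R(\chi)$ is almost $\Delta_M^*$.
\end{enumerate}
\end{theorem}

The sufficiency of (i), and the necessity of its conditions on parity and degree, are due to Bergelson and Zelada.
They also showed that linear independence is necessary if one asks for recurrence under arbitrary commuting transformations $T_1,\dots,T_\ell$, or along all the families $v_1p_1,\dots,v_\ell p_\ell$ with $v_i \in \Z$.
For the single pattern \eqref{eqn:returns} they proved the equivalence of (i) and (iii) when $\ell \le 3$ \cite[Theorem~1.8]{BZ26}, and they end with an open question concerning this statement and the limitations of counterexamples coming from Weyl systems.

Our contribution is the necessity of linear independence for every $\ell$.
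We prove it in a stronger form, in which one explicit coloring serves for all $M$, and indeed for all linear combinations of a fixed length.

\begin{theorem}
\label{thm:dependent}
Let $p_1,\dots,p_\ell \in \Z[x_1,\dots,x_d]$ be distinct, non-zero, odd and linearly dependent.
There is a coloring $\chi$ of $\Z$ with the following property.
For any non-zero integers $a_1,\dots,a_L$ and any $F \subset \Z^d$ with $\upperdens(F) = 0$, there is an unbounded sequence $k \mapsto n_k$ in $\Z^d$ such that
\begin{equation*}
a_1 n_{k_1} + \cdots + a_L n_{k_L} \notin R(\chi) \cup F
\end{equation*}
whenever $k_1 < \cdots < k_L$.
\end{theorem}

The classical way to turn a linear relation $\sum c_i p_i = 0$ into an obstruction to recurrence is to color $m$ by the position of $\beta m^2$ modulo one; see \cite{Fur81} and \cite{FLW06}.
This constrains the even polynomial $\beta \sum c_i p_i(n)^2$.
That polynomial may vanish identically, as it does in Example~\ref{ex:four}.
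We color by the position of $\beta m \lfloor \alpha m \rfloor$ instead.
The resulting constraint is governed by the polynomial $\sum c_i p_i(x) p_i(y)$ in two sets of variables, which is never zero for a minimal relation.
Bracket polynomials were used to constrain the common differences of arithmetic progressions by Huang, Shao and Ye \cite{HSY16}.

The coloring is constructed and studied in Section~\ref{sec:brackets}, and both theorems are deduced in Section~\ref{sec:proof}.
In Section~\ref{sec:weyl} we show that the obstruction it provides is invisible in Weyl systems.

\section{Bracket quadratics}
\label{sec:brackets}

For $x \in \R$ write $\{x\} = x - \lfloor x \rfloor$ for its fractional part, $[x] = \lfloor x + 1/2 \rfloor$ for the nearest integer and $\|x\| = |x - [x]|$.
Put $\alpha = \sqrt{2}$ and $\beta = \sqrt{3}$, so that $1,\alpha,\beta,\alpha\beta$ are linearly independent.
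Throughout this section $p_1,\dots,p_\ell \in \Z[x_1,\dots,x_d]$ are distinct, non-zero, linearly dependent polynomials with zero constant term, and $p_0 = 0$.
Sums over $i$ run from $0$ to $\ell$.

\begin{proposition}
\label{prop:relation}
There are integers $c_0,\dots,c_\ell$ such that $\sum_i c_i = 0$, $\sum_i c_i p_i = 0$ and the polynomial
\begin{equation*}
Q(x,y) = \sum_i c_i \, p_i(x) \, p_i(y)
\end{equation*}
is not zero.
\end{proposition}
\begin{proof}
Let $V$ be the space of $c \in \Q^{\ell+1}$ with $\sum_i c_i = 0$ and $\sum_i c_i p_i = 0$.
Any linear relation among $p_1,\dots,p_\ell$ extends to a member of $V$ by a suitable choice of $c_0$, so $V \ne \{0\}$.
Choose a non-zero integer vector $c \in V$ whose support $I$ is minimal.
Then $|I| \ge 2$, and every member of $V$ supported in $I$ is a multiple of $c$, since otherwise we could subtract a multiple of $c$ from it to obtain a smaller support.

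Suppose that $Q = 0$ and fix $y \in \Z^d$.
The vector $(c_i p_i(y))_i$ belongs to $V$ because $\sum_i c_i p_i(y) = 0$ and $Q(\,\cdot\,,y) = 0$.
It is supported in $I$, so it is a multiple of $c$.
Thus $p_i(y)$ takes the same value for all $i \in I$.
As $y$ was arbitrary, this contradicts the distinctness of $p_0,\dots,p_\ell$.
\end{proof}

It is essential that the variables $x$ and $y$ be kept apart.

\begin{example}
\label{ex:four}
The odd polynomials
\begin{equation*}
p_1 = x, \qquad p_2 = -2x^5, \qquad p_3 = x + 2x^3 - 2x^5, \qquad p_4 = x - 2x^3 - 2x^5
\end{equation*}
span a space of dimension three.
Up to scaling, the only choice for $c$ is $(2,-2,-2,1,1)$.
It gives $Q(x,y) = 8x^3y^3 - 4xy^5 - 4x^5y$, and so $Q(x,x) = 0$.
\end{example}

Fix $c$ and $Q$ as in Proposition~\ref{prop:relation} and define $\Phi : \Z^d \to \R$ by
\begin{equation*}
\Phi(n) = \beta \sum_i c_i \, p_i(n) \, [\alpha p_i(n)].
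\end{equation*}
Put $N = 4 \sum_i |c_i|$ and $\psi(m) = \beta m \lfloor \alpha m \rfloor$, and color the integers by
\begin{equation}
\label{eqn:coloring}
\chi(m) = \big( \lfloor N \{ \alpha m \} \rfloor, \lfloor N \{ \psi(m) \} \rfloor \big).
\end{equation}

\begin{proposition}
\label{prop:constraint}
Every $n \in R(\chi)$ satisfies $\| \Phi(n) \| < 1/4$.
\end{proposition}
\begin{proof}
Choose $m$ such that the integers $m_i = m + p_i(n)$, for $0 \le i \le \ell$, all have the same color.
Put $A_i = \lfloor \alpha m_i \rfloor - \lfloor \alpha m \rfloor$.
We have
\begin{equation*}
|\alpha p_i(n) - A_i| = |\{ \alpha m_i \} - \{ \alpha m \}| < 1/N
\end{equation*}
so $A_i = [\alpha p_i(n)]$.
Since $\sum_i c_i p_i(n) = 0$, the same inequality shows that the integer $\sum_i c_i A_i$ has absolute value less than $1/4$, so it is zero.
Therefore
\begin{equation*}
\sum_i c_i \psi(m_i) = \beta \sum_i c_i \big( m + p_i(n) \big) \big( \lfloor \alpha m \rfloor + A_i \big) = \beta \sum_i c_i p_i(n) A_i = \Phi(n).
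\end{equation*}
Because $\sum_i c_i = 0$, the left-hand side is congruent modulo one to the sum of the terms $c_i ( \{ \psi(m_i) \} - \{ \psi(m) \} )$.
This sum has absolute value less than $\sum_i |c_i|/N = 1/4$.
\end{proof}

To produce $n$ for which $\Phi(n)$ is far from the integers we need to control its bracket monomials separately.
We do so by reading them off a nilmanifold, as in \cite{BL07}, and applying Leibman's criterion.
A map from $\Z^d$ to a compact nilmanifold is \define{well distributed} if it is equidistributed, with respect to Haar measure, along every F\o{}lner sequence in $\Z^d$.

\begin{theorem}[\cite{Lei05}]
\label{thm:leibman}
Let $G$ be a connected nilpotent Lie group and let $\Gamma$ be a discrete cocompact subgroup.
Let $g(n) = g_1^{r_1(n)} \cdots g_t^{r_t(n)}$ where $g_j \in G$ and $r_j \in \Z[x_1,\dots,x_d]$.
Then $n \mapsto g(n)\Gamma$ is well distributed in $G/\Gamma$ if and only if its projection is well distributed in the torus $G/[G,G]\Gamma$.
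\end{theorem}

Fix an integer $K \ge \max_i \deg p_i$.
Let $\mathcal{E}$ be the set of $e \in \{0,1,\dots\}^d$ with $1 \le |e| \le K$, where $|e| = e_1 + \cdots + e_d$, and write $v^e = v_1^{e_1} \cdots v_d^{e_d}$.
Let $h$ be the total degree of $Q$.
Fix a monomial $x^{e^*} y^{f^*}$ of degree $h$ whose coefficient $q$ in $Q$ is not zero.
Both $e^*$ and $f^*$ belong to $\mathcal{E}$ because the $p_i$ have zero constant term.
Lastly, fix real numbers $\theta_1,\dots,\theta_s$ such that $\theta_1 = \alpha\beta$ and $1,\alpha,\beta,\theta_1,\dots,\theta_s$ are linearly independent.
(The freedom in $K$ and the $\theta_j$ is used only in Section~\ref{sec:weyl}.)

Given $\tau \in \R$, put $\tau_{e^*,f^*} = \tau$ and put $\tau_{e,f} = 0$ for all other pairs in $\mathcal{E} \times \mathcal{E}$.
For $\epsilon > 0$ let $S(\tau,\epsilon)$ be the set of $v \in \Z^d$ such that
\begin{equation*}
\| \alpha v^e \| < \epsilon, \qquad \| \beta v^e \| < \epsilon, \qquad \| \theta_j v^e \| < \epsilon, \qquad \big\| \beta v^e [\alpha v^f] - \tau_{e,f} \big\| < \epsilon
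\end{equation*}
for all $e,f \in \mathcal{E}$ and all $1 \le j \le s$.

\begin{proposition}
\label{prop:density}
For every $\tau \in \R$ and every $\epsilon > 0$ we have $\upperdens(S(\tau,\epsilon)) > 0$.
\end{proposition}
\begin{proof}
We may assume that $\epsilon < 1/2$.
Give $G = \R^{\mathcal{E}} \times \R^{\mathcal{E}} \times (\R^{\mathcal{E}})^s \times \R^{\mathcal{E} \times \mathcal{E}}$ the multiplication
\begin{equation*}
(x,y,w,z)(x',y',w',z') = (x + x', y + y', w + w', z + z' + y \otimes x')
\end{equation*}
where $(y \otimes x')_{e,f} = y_e x'_f$.
Then $G$ is a connected two-step nilpotent Lie group, its commutator subgroup consists of all $(0,0,0,z)$, and its integer points form a discrete cocompact subgroup $\Gamma$.
Write $\mathbf{v} = (v^e)_{e \in \mathcal{E}}$ and put
\begin{equation*}
g(v) = \big( \alpha \mathbf{v}, \beta \mathbf{v}, (\theta_j \mathbf{v})_j, 0 \big) = (\alpha \mathbf{v},0,0,0) \big( 0, \beta \mathbf{v}, (\theta_j \mathbf{v})_j, 0 \big).
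\end{equation*}
Each factor on the right lies in an abelian subgroup and is a product of fixed elements raised to the powers $v^e$, so $g$ has the form required in Theorem~\ref{thm:leibman}.
Every non-trivial integer combination of the functions $\alpha v^e$, $\beta v^e$ and $\theta_j v^e$ is a polynomial in which some non-constant monomial has an irrational coefficient.
By Weyl's theorem the projection of $g$ to $G/[G,G]\Gamma$ is well distributed, and hence so is $v \mapsto g(v)\Gamma$.

Let $U \subset G$ be the open set on which all coordinates of $x$, $y$ and $w$, and all the numbers $z_{e,f} + \tau_{e,f}$, have absolute value less than $\epsilon$.
The set of $v$ with $g(v) \in U\Gamma$ has positive upper Banach density.
For such a $v$ choose $(-x',-y',-w',z') \in \Gamma$ with
\begin{equation*}
g(v)(-x',-y',-w',z') = \big( \alpha \mathbf{v} - x', \beta \mathbf{v} - y', (\theta_j \mathbf{v})_j - w', z' - \beta \mathbf{v} \otimes x' \big) \in U.
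\end{equation*}
The first component forces $x'_f = [\alpha v^f]$ for all $f \in \mathcal{E}$, and the four components then give the four conditions defining $S(\tau,\epsilon)$.
\end{proof}

Adding a multiple of a member of $S(\tau,\epsilon)$ changes $\Phi$ by a predictable amount.

\begin{proposition}
\label{prop:shift}
Fix $\tau \in \R$, $u \in \Z^d$, $a \in \Z$ and $\eta > 0$.
If $\epsilon$ is small enough then
\begin{equation*}
\| \Phi(u + av) - \Phi(u) - a^h q \tau \| < \eta
\end{equation*}
for all $v \in S(\tau,\epsilon)$.
\end{proposition}
\begin{proof}
There are integers $r_{i,e}$, depending on $u$ and $a$ but not on $v$, with
\begin{equation}
\label{eqn:expand}
p_i(u + av) = p_i(u) + \sum_{e \in \mathcal{E}} r_{i,e} v^e.
\end{equation}
For $v \in S(\tau,\epsilon)$ the number $\alpha p_i(u + av)$ differs from $\alpha p_i(u) + \sum_f r_{i,f} [\alpha v^f]$ by at most $\epsilon \sum_f |r_{i,f}|$.
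Since $\alpha$ is irrational, $\alpha p_i(u)$ does not belong to $\Z + 1/2$, so the nearest integer function is constant near it.
Hence, for small $\epsilon$,
\begin{equation}
\label{eqn:expandBracket}
[\alpha p_i(u + av)] = [\alpha p_i(u)] + \sum_{f \in \mathcal{E}} r_{i,f} [\alpha v^f].
\end{equation}
Multiplying \eqref{eqn:expand} by \eqref{eqn:expandBracket} and summing with weights $\beta c_i$ gives
\begin{equation}
\label{eqn:difference}
\Phi(u + av) - \Phi(u) = \sum_e b_e \, \beta v^e + \sum_f b'_f \, \beta [\alpha v^f] + \sum_{e,f} b_{e,f} \, \beta v^e [\alpha v^f]
\end{equation}
with integers $b_e$, $b'_f$ and $b_{e,f} = \sum_i c_i r_{i,e} r_{i,f}$ that do not depend on $v$.

For $v \in S(\tau,\epsilon)$ we have $\| \beta v^e \| < \epsilon$ and, because $\theta_1 = \alpha\beta$,
\begin{equation*}
\| \beta [\alpha v^f] \| \le \| \alpha\beta v^f \| + \beta \| \alpha v^f \| < 3\epsilon.
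\end{equation*}
The right-hand side of \eqref{eqn:difference} is therefore congruent modulo one to $b_{e^*,f^*} \tau + O(\epsilon)$, uniformly in $v \in S(\tau,\epsilon)$.
Now $b_{e,f}$ is the coefficient of $x^e y^f$ in $Q(u + ax, u + ay)$.
As $Q$ has degree $h$, the homogeneous part of degree $h$ of this polynomial is $a^h$ times that of $Q$.
Thus $b_{e^*,f^*} = a^h q$, which finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first combine the results of the previous section to treat dependent families.
The recursive choice of the sequence follows \cite[Lemmas~2.4 and~2.5]{BZ26}, where it is applied to ordinary polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:dependent}]
Odd polynomials have zero constant term, so Section~\ref{sec:brackets} applies.
Let $\chi$ be the coloring \eqref{eqn:coloring}.
Since the $p_i$ are odd we have $Q(-x,-y) = Q(x,y)$, so $h$ is even.
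Given $a_1,\dots,a_L$ and $F$, it follows that $\sigma = a_1^h + \cdots + a_L^h$ is positive.
Put $\tau = 1/(2q\sigma)$.

Suppose that $k \ge 1$ and that $n_1,\dots,n_{k-1}$ have been chosen.
Let $P_k$ be the finite set of partial sums
\begin{equation*}
a_1 n_{k_1} + \cdots + a_j n_{k_j}, \qquad 0 \le j < L, \quad k_1 < \cdots < k_j < k,
\end{equation*}
the empty sum being zero.
By Proposition~\ref{prop:shift} there is $\epsilon > 0$ such that
\begin{equation}
\label{eqn:step}
\| \Phi(u + a_j v) - \Phi(u) - a_j^h q \tau \| < \frac{1}{4L}
\end{equation}
for all $u \in P_k$, all $1 \le j \le L$ and all $v \in S(\tau,\epsilon)$.
For each $u$ the set $\{ v : u + a_L v \in F \}$ has zero upper Banach density, because $v \mapsto u + a_L v$ maps any box injectively into a box at most $|a_L|^d$ times as large.
So by Proposition~\ref{prop:density} we can choose $n_k \in S(\tau,\epsilon)$ of norm greater than $k$ with $u + a_L n_k \notin F$ for all $u \in P_k$.

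Now let $n = a_1 n_{k_1} + \cdots + a_L n_{k_L}$ with $k_1 < \cdots < k_L$.
The choice of $n_{k_L}$ ensures that $n \notin F$.
For each $j$ apply \eqref{eqn:step} with $v = n_{k_j}$ and with $u$ the sum of the first $j-1$ terms of $n$.
Adding these estimates and using $\Phi(0) = 0$ and $\sigma q \tau = 1/2$ gives
\begin{equation*}
\| \Phi(n) - 1/2 \| < 1/4.
\end{equation*}
Hence $\|\Phi(n)\| > 1/4$, and $n \notin R(\chi)$ by Proposition~\ref{prop:constraint}.
\end{proof}

The remaining parts of Theorem~\ref{thm:main} rest on two results of Bergelson and Zelada, of which we state the implications we need.

\begin{theorem}[{\cite[Theorem~1.3]{BZ26}}]
\label{thm:bzRecurrence}
Let $p_1,\dots,p_\ell \in \Z[x_1,\dots,x_d]$ be odd, linearly independent and of degree at most $2M-1$.
Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving transformations of a probability space $(X,\mathcal{B},\mu)$.
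If $\mu(A) > 0$ and $\epsilon > 0$ then
\begin{equation*}
\{ n \in \Z^d : \mu(A \cap T_1^{-p_1(n)}A \cap \cdots \cap T_\ell^{-p_\ell(n)}A) > \mu(A)^{\ell+1} - \epsilon \}
\end{equation*}
is almost $\Delta_M^*$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.1]{BZ26}}]
\label{thm:bzDiophantine}
Let $\phi \in \R[x_1,\dots,x_d]$ and suppose that $\{ n \in \Z^d : \| \phi(n) \| < \epsilon \}$ is almost $\Delta_M^*$ for every $\epsilon > 0$.
Then there is $w \in \Q[x_1,\dots,x_d]$ such that $\phi - w$ is odd and of degree at most $2M-1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that any superset of an almost $\Delta_M^*$ set is almost $\Delta_M^*$.
Theorem~\ref{thm:bzRecurrence}, with every $T_i$ equal to $T$ and $\epsilon = \mu(A)^{\ell+1}$, shows that (i) implies (ii).
Given $E$ with $\upperdens(E) > 0$, Furstenberg's correspondence principle \cite{Fur81} provides an invertible system and a set $A$ of positive measure for which the set in (ii) is contained in \eqref{eqn:returns}.
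So (ii) implies (iii).
In any coloring some color class has positive upper Banach density, so (iii) implies (iv).

Assume (iv).
Fix $1 \le i \le \ell$ and $\epsilon > 0$, and color $m$ by $\lfloor J \{ \alpha m \} \rfloor$ for some integer $J > 1/\epsilon$.
Every return time $n$ of this coloring satisfies $\| \alpha p_i(n) \| < \epsilon$.
By Theorem~\ref{thm:bzDiophantine} there is a rational polynomial $w$ such that $\alpha p_i - w$ is odd and of degree at most $2M-1$.
Every monomial occurring in $p_i$ has an irrational, hence non-zero, coefficient in $\alpha p_i - w$.
Thus each $p_i$ is odd and of degree at most $2M-1$.

Suppose that $p_1,\dots,p_\ell$ were linearly dependent.
Put $L = 2^M$ and let $a_1,\dots,a_L \in \{-1,1\}$ be the signs for which $\partial(n_1,\dots,n_L) = a_1 n_1 + \cdots + a_L n_L$.
Theorem~\ref{thm:dependent} gives a coloring $\chi$ such that, whenever $\upperdens(F) = 0$, some $\Delta_M$ set is disjoint from $R(\chi) \cup F$.
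This contradicts (iv), so (i) holds.
\end{proof}

The multidimensional characterization in \cite[Theorem~1.8]{BZ26} assumes recurrence in all tuples of directions.
We can now show that any one non-degenerate tuple is enough.

\begin{corollary}
Let $p_1,\dots,p_\ell \in \Z[x_1,\dots,x_d]$ be non-constant and fix non-zero vectors $v_1,\dots,v_\ell \in \Z^D$ such that the maps $p_1 v_1,\dots,p_\ell v_\ell$ are distinct.
The set
\begin{equation*}
\{ n \in \Z^d : E \cap (E - p_1(n)v_1) \cap \cdots \cap (E - p_\ell(n)v_\ell) \ne \emptyset \}
\end{equation*}
is almost $\Delta_M^*$ for every $E \subset \Z^D$ with $\upperdens(E) > 0$ if and only if $p_1,\dots,p_\ell$ are odd, linearly independent and of degree at most $2M-1$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:bzRecurrence} and the correspondence principle for $\Z^D$.
For necessity choose a homomorphism $\lambda : \Z^D \to \Z$ such that the polynomials $\lambda(v_i) p_i$ are non-zero and distinct.
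This is possible because the excluded $\lambda$ lie in finitely many proper subspaces.
Given a coloring $\chi$ of $\Z$, let $E$ be a color class of $\chi \circ \lambda$ with $\upperdens(E) > 0$.
The set in the statement is contained in the set of return times of $\chi$ along the polynomials $\lambda(v_i) p_i$.
These polynomials therefore satisfy (iv) of Theorem~\ref{thm:main}.
Hence they satisfy (i), and so do the $p_i$.
\end{proof}

\section{Weyl systems}
\label{sec:weyl}

The conditions on parity and degree in Theorem~\ref{thm:main} were forced by ordinary polynomial phases, whereas linear independence was forced by a bracket polynomial.
Here we show that the constraint of Proposition~\ref{prop:constraint} is not implied by any finite list of polynomial constraints, even if a set of zero density is disregarded.
Oddness is not needed for this.

By a \define{polynomial Bohr set} we mean a set of the form
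\begin{equation*}
B = \{ n \in \Z^d : \| \phi_1(n) \| < \delta, \dots, \| \phi_t(n) \| < \delta \}
\end{equation*}
where $\delta > 0$ and $\phi_1,\dots,\phi_t \in \R[x_1,\dots,x_d]$ have zero constant term.

\begin{theorem}
\label{thm:bohr}
Let $p_1,\dots,p_\ell \in \Z[x_1,\dots,x_d]$ be distinct, non-zero, linearly dependent polynomials with zero constant term, and let $\chi$ be the coloring \eqref{eqn:coloring}.
Then $\upperdens(B \setminus R(\chi)) > 0$ for every polynomial Bohr set $B$.
\end{theorem}
\begin{proof}
Neither $\chi$ nor $\Phi$ depends on the choice of $K$ and $\theta_1,\dots,\theta_s$ in Section~\ref{sec:brackets}.
We may therefore assume that the polynomials $\phi_1,\dots,\phi_t$ defining $B$ have degree at most $K$, and that their coefficients are rational combinations of $1,\alpha,\beta,\theta_1,\dots,\theta_s$.
Let $a \in \N$ be a common denominator of the rationals involved.
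Each $\phi_k(av)$ is then an integer combination of the functions $v^e$, $\alpha v^e$, $\beta v^e$ and $\theta_j v^e$ with $e \in \mathcal{E}$.

Put $\tau = 1/(2a^h q)$.
If $\epsilon$ is small then $av \in B$ for every $v \in S(\tau,\epsilon)$.
By Proposition~\ref{prop:shift} with $u = 0$ we may also assume that $\| \Phi(av) - 1/2 \| < 1/4$ for these $v$, so that $av \notin R(\chi)$ by Proposition~\ref{prop:constraint}.
Thus $B \setminus R(\chi)$ contains the dilate $a S(\tau,\epsilon)$, which has positive upper Banach density by Proposition~\ref{prop:density}.
\end{proof}

To interpret this dynamically, consider a \define{Weyl system}, by which we mean a map $Tx = Ax + b$ of a finite-dimensional torus with $A$ a unipotent integer matrix.
For every point $x$ and every $m \in \Z$ we have
\begin{equation*}
T^m x - x = \sum_{k \ge 1} \binom{m}{k} (A - I)^{k-1} (Tx - x),
\end{equation*}
the sum being finite.
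So if $U$ is open and non-empty and $r_1,\dots,r_t \in \Z[x_1,\dots,x_d]$ vanish at zero, then the set of $n$ with
\begin{equation*}
U \cap T^{-r_1(n)} U \cap \cdots \cap T^{-r_t(n)} U \ne \emptyset
\end{equation*}
contains a polynomial Bohr set.
By Theorem~\ref{thm:bohr} it meets the complement of $R(\chi)$ in a set of positive upper Banach density.
That complement is therefore a set of topological recurrence for every such polynomial pattern in every Weyl system, although it contains no return time of $\chi$ along $p_1,\dots,p_\ell$.

\end{document}
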